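\documentclass[11pt,twoside]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref,cite}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Prec}{\stackrel{\rm H}{\prec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Poisson bounded vectors and Harnack domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Badea, Suciu and Timotin proved that a Hilbert space contraction is maximal for Harnack domination exactly when it is a singular unitary operator. We give a short, self-contained proof, in which one construction handles all the other contractions: a vector with bounded Poisson integral is split off as a one-dimensional direct summand. No dilation theory or structure theory of contractions is needed. The minimal elements are also determined directly.
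\end{abstract}
\maketitle

\section{Introduction}

Harnack's inequality compares the values of a positive harmonic function at two points of the unit disc. By replacing the two points with contractions on a Hilbert space, Ion Suciu \cite{S1,S2} obtained a preorder, known as Harnack domination. Its equivalence classes, the Harnack parts, were investigated in \cite{F,AST,KSS,BS}. For versions of the theory for $\rho$-contractions and for tuples of operators, see \cite{CS,CBB,Po}.

The extreme elements of this preorder were found by Badea, Suciu and Timotin \cite{BST}: the maximal ones are the singular unitary operators, and the minimal ones are the isometries and coisometries. To our knowledge theirs is the only proof in the literature. To show that a maximal contraction is a singular unitary, they first reduce to isometries by the theorem of Khatskevich, Shmul'yan and Shul'man \cite{KSS} on trivial Harnack parts. They then apply the Wold decomposition, and exclude shifts and absolutely continuous unitaries by a computation in a functional model. That computation uses a resolvent criterion, which in turn rests on a theorem of Ando, Suciu and Timotin \cite{AST} about M\"obius transforms and the auxiliary relation of Z-domination. For the converse they offer two arguments. One combines the resolvent estimate with the differentiation theorem for singular measures; the other uses the absolute continuity of completely nonunitary contractions.

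This note gives a proof that needs none of these results. Call a vector $x$ \emph{Poisson bounded} for a contraction $T$ if $\langle K(T,\lambda)x,x\rangle$ is bounded on the disc, $K$ being the operator Poisson kernel. We make three observations.
\begin{itemize}
\item If $T'$ dominates $T$, the range of $T-T'$ consists of Poisson bounded vectors.
\item If $x\ne0$ is Poisson bounded and $T_1$ is the compression of $T$ to $x^\perp$, then $T_1\oplus a$ dominates $T$ for every scalar $a$ with $|a|<1$.
\item The ranges of the two defect operators of $T$ consist of Poisson bounded vectors.
\end{itemize}
Each follows from the identity \eqref{eq:basic} below by the triangle and Cauchy--Schwarz inequalities. By the first two, $T$ is maximal exactly when it has no nonzero Poisson bounded vector. The third forces such a $T$ to be unitary, and the spectral theorem finishes the proof.

Several of these ideas have predecessors. The first observation is a variant of the resolvent estimate \cite[Theorem 2.7]{BST}. The second was suggested by the rank one perturbation of a multiplication operator in \cite[Theorem 3.4]{BST}; what we add is a construction valid for every contraction, with a direct verification. The third is a smoothness estimate in the spirit of Kato \cite{Ka}, akin to the boundedness of the characteristic function \cite[Chapter VI]{SF}, and we claim no novelty for it. Vectors with bounded spectral density are a standard device of scattering theory \cite[Section XI.3]{RS}.

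Section~2 sets up the Poisson kernel and ends with the minimal elements, which are not used afterwards. The main theorem is proved in Section~3. Section~4 illustrates the construction.

\section{Notations and preliminaries}

Throughout, $T$ and $T'$ are contractions on a complex Hilbert space $\h$, which need not be separable. We write $\D$ for the open unit disc, $m$ for normalized Lebesgue measure on the circle $\T$, and $D_T=(I-T^*T)^{1/2}$ for the \emph{defect operator}. For a unitary $U$ with spectral measure $E_U$ we put $\mu_h=\langle E_U(\cdot)h,h\rangle$. Then $U$ is \emph{singular} if it has no absolutely continuous part, that is, if $\mu_h\perp m$ for every $h\in\h$.

The contraction $T$ is \emph{Harnack dominated} by $T'$ with constant $c\ge1$, written $T\Prec T'$, if $\Re p(T)\le c\Re p(T')$ for all analytic polynomials $p$ with $\Re p\ge0$ on $\overline{\D}$. It is \emph{maximal} if no $T'\neq T$ satisfies $T\Prec T'$, and \emph{minimal} if no $T'\ne T$ satisfies $T'\Prec T$.

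The \emph{Poisson kernel} of $T$ is the selfadjoint operator
\[
K(T,\lambda)=2\Re\,(I-\overline\lambda T)^{-1}-I
=I+\sum_{n\ge1}\big(\overline\lambda^{\,n}T^n+\lambda^nT^{*n}\big)\qquad(\lambda\in\D).
\]
The series shows that $K(T^*,\overline\lambda)=K(T,\lambda)$, and that
\begin{equation}\label{eq:poisson}
\int_\T p(\zeta)K(T,r\zeta)\,dm(\zeta)=p(rT)\qquad(0\le r<1)
\end{equation}
for every analytic polynomial $p$. Put $\|h\|_{T,\lambda}^2=\langle K(T,\lambda)h,h\rangle$. Every $h\in\h$ can be written as $h=(I-\overline\lambda T)g$, and then
\begin{equation}\label{eq:basic}
\|h\|_{T,\lambda}^2=2\Re\langle g,h\rangle-\|h\|^2=\|g\|^2-|\lambda|^2\|Tg\|^2 .
\end{equation}
In particular $K(T,\lambda)\ge0$, and $\|\cdot\|_{T,\lambda}$ is a norm on $\h$.

We work with the following well-known form of the definition (see, for instance, \cite[Theorem 3.1]{CS}).

\begin{lemma}\label{le:kernel}
We have $T\Prec T'$ with constant $c$ if and only if $\|h\|_{T,\lambda}^2\le c\|h\|_{T',\lambda}^2$ for all $h\in\h$ and $\lambda\in\D$. In particular, $T\Prec T'$ implies $T^*\Prec T'^*$.
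\end{lemma}

\begin{proof}
If $K(T,\cdot)\le cK(T',\cdot)$ and $\Re p\ge0$ on $\overline\D$, then \eqref{eq:poisson} gives $\Re p(rT)\le c\Re p(rT')$, and we let $r\to1$. Conversely, the Taylor polynomials $p_n$ of $(1+\overline\lambda z)/(1-\overline\lambda z)$ have positive real part on $\overline\D$ for large $n$. Moreover $\Re p_n(T)\to K(T,\lambda)$ in norm, and likewise for $T'$.
\end{proof}

The minimal elements can be found at once. In the proof below, the first half recovers an inequality for Z-domination (cf.\ \cite[Lemma 1]{AST}). The second half uses analytic discs of the kind considered in \cite{Sh,KSS}; see also \cite[Theorem 1.2]{BS}.

\begin{theorem}[{\cite[Corollary 2.9]{BST}}]\label{th:min}
The minimal contractions are the isometries and the coisometries.
\end{theorem}

\begin{proof}
Let $T\Prec T'$ with constant $c$, where $T'$ is an isometry. For $g\in\h$ and $|\lambda|=r$, Lemma~\ref{le:kernel} and \eqref{eq:basic} give
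$\|g-\overline\lambda T'g\|_{T,\lambda}^2\le c(1-r^2)\|g\|^2$.
By \eqref{eq:poisson} with $p=1$ and $p=z$, the mean of the left side over $|\lambda|=r$ is
\[
\|g\|^2+r^2\|T'g\|^2-2r^2\Re\langle Tg,T'g\rangle\ \ge\ r^2\|(T-T')g\|^2 .
\]
Letting $r\to1$ we get $T=T'$. So isometries are minimal, and so are their adjoints.

If $T$ is neither an isometry nor a coisometry, take unit vectors $u,v$ with $D_Tu\neq0$ and $D_{T^*}v\neq0$, and let $B=\frac12\langle\,\cdot\,,D_Tu\rangle D_{T^*}v\ne0$. For unit vectors $g,h$, the number $t=|\langle Tg,h\rangle|$ is at most $\min(\|Tg\|,\|T^*h\|)$, whence
\[
|\langle Bg,h\rangle|\le\tfrac12\|D_Tg\|\,\|D_{T^*}h\|\le\tfrac12(1-t^2)\le1-t .
\]
Thus $T+wB$ is a contraction for all $w\in\D$. For fixed $h$ and $\lambda$ the function $w\mapsto\|h\|^2_{T+wB,\lambda}$ is nonnegative and harmonic on $\D$. The classical Harnack inequality now gives $T+\frac12B\Prec T$ with constant $3$, so $T$ is not minimal.
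\end{proof}

\section{Maximal elements for Harnack domination}

For $x\in\h$ define
\[
M_T(x)=\sup_{\lambda\in\D}\|x\|_{T,\lambda}^2 ,
\]
so that $x$ is \emph{Poisson bounded} for $T$ when $M_T(x)<\infty$. Note that $M_{T^*}=M_T$. We begin with the obstruction to being dominated.

\begin{lemma}\label{le:difference}
If $T\Prec T'$, then $(T-T')g$ is Poisson bounded for $T$, for every $g\in\h$.
\end{lemma}

\begin{proof}
Let $c$ be the domination constant. Since $\overline\lambda(T-T')g=(I-\overline\lambda T')g-(I-\overline\lambda T)g$, Lemma~\ref{le:kernel} and \eqref{eq:basic} give
\[
|\lambda|\,\|(T-T')g\|_{T,\lambda}
\le\sqrt c\,\|(I-\overline\lambda T')g\|_{T',\lambda}+\|(I-\overline\lambda T)g\|_{T,\lambda}
\le(\sqrt c+1)\|g\|.
\]
This settles the case $|\lambda|\ge1/2$. For $|\lambda|\le1/2$ we have $\|K(T,\lambda)\|\le3$.
\end{proof}

Conversely, each nonzero Poisson bounded vector produces a whole family of dominating contractions.

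\begin{proposition}\label{pr:split}
Let $x$ be a unit vector with $M=M_T(x)<\infty$, and let $P$ be the orthogonal projection onto $\C x$. For every $a\in\D$, the contraction
\[
T(a)=(I-P)T(I-P)+aP
\]
Harnack dominates $T$, with constant $1+2M/(1-|a|)$.
\end{proposition}

\begin{proof}
Fix $h\in\h$ and $\lambda\in\D$, and let $r=|\lambda|$. Write $h=(I-\overline\lambda T(a))(g+\alpha x)$ with $g\perp x$ and $\alpha\in\C$, and put
\[
\beta=\langle Tg,x\rangle,\qquad s=\big(\|g\|^2-r^2\|Tg\|^2\big)^{1/2}.
\]
The vector $T(a)(g+\alpha x)$ is the orthogonal sum of $Tg-\beta x$ and $a\alpha x$. Hence \eqref{eq:basic}, applied to $T(a)$, yields
\begin{equation}\label{eq:upper}
\|h\|_{T(a),\lambda}^2=s^2+r^2|\beta|^2+(1-r^2|a|^2)|\alpha|^2 .
\end{equation}
On the other hand $h=(I-\overline\lambda T)g+\big(\overline\lambda\beta+(1-\overline\lambda a)\alpha\big)x$. The triangle inequality and \eqref{eq:basic}, applied to $T$, yield
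\[
\|h\|_{T,\lambda}\le s+\sqrt M\,r|\beta|+\sqrt M\,(1+r|a|)|\alpha| .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:upper},
\[
\|h\|_{T,\lambda}^2\le\Big(1+M+M\,\frac{1+r|a|}{1-r|a|}\Big)\|h\|_{T(a),\lambda}^2
\le\Big(1+\frac{2M}{1-|a|}\Big)\|h\|_{T(a),\lambda}^2 .\qedhere
\]
\end{proof}

It remains to see which contractions have such vectors.

\begin{lemma}\label{le:supply}
{\rm (i)} For every $v\in\h$ we have $M_T(D_Tv)\le4\|v\|^2$ and $M_T(D_{T^*}v)\le4\|v\|^2$.

{\rm (ii)} A unitary operator $U$ has a nonzero Poisson bounded vector if and only if it is not singular.
\end{lemma}

\begin{proof}
(i) Write $D_Tv=(I-\overline\lambda T)g$. The two expressions in \eqref{eq:basic} give
\[
\|D_Tg\|^2\le\|D_Tv\|_{T,\lambda}^2\le2\Re\langle g,D_Tv\rangle\le2\|D_Tg\|\,\|v\| .
\]
Thus $\|D_Tg\|\le2\|v\|$, and therefore $\|D_Tv\|_{T,\lambda}^2\le4\|v\|^2$. The second estimate follows because $M_{T^*}=M_T$.

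(ii) By the spectral theorem, $\lambda\mapsto\|x\|_{U,\lambda}^2$ is the Poisson integral of $\mu_x$. The measures $\|x\|_{U,r\zeta}^2\,dm(\zeta)$ converge weak$^*$ to $\mu_x$ as $r\to1$, so $M_U(x)\le M$ if and only if $\mu_x\le Mm$. If $U$ is singular, this forces $\mu_x=0$, that is, $x=0$.

If $U$ is not singular, some $\mu_h$ has Lebesgue decomposition $f\,dm+\mu_s$ with $\int f\,dm>0$. Let $N$ be an $m$-null Borel set carrying $\mu_s$. For $n$ large, the set $\omega=\{f\le n\}\setminus N$ satisfies $\mu_h(\omega)>0$. Then $x=E_U(\omega)h$ is nonzero, and $\mu_x=\chi_\omega f\,dm\le nm$.
\end{proof}

We arrive at the main theorem. The equivalence of (i) and (iii) is \cite[Theorem 3.5]{BST}.

\begin{theorem}\label{th:max}
For a contraction $T$ the following are equivalent:
\begin{itemize}
\item[(i)] $T$ is maximal for Harnack domination;
\item[(ii)] $0$ is the only Poisson bounded vector for $T$;
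\item[(iii)] $T$ is a singular unitary operator.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{le:difference} shows that (ii) implies (i). If (ii) fails, Proposition~\ref{pr:split} provides two different contractions $T(0)$ and $T(1/2)$ that dominate $T$. At least one of them differs from $T$, so (i) fails.

If (ii) holds, then $D_T=D_{T^*}=0$ by Lemma~\ref{le:supply}~(i), so $T$ is unitary. For unitary operators, (ii) and (iii) are equivalent by Lemma~\ref{le:supply}~(ii).
\end{proof}

\section{Examples and remarks}

\begin{example}
Let $T$ be the unilateral shift $S$ or the bilateral shift $Z$, of multiplicity one, and let $x=e_0$ be the standard basis vector of index $0$. Since $\langle T^nx,x\rangle=0$ for $n\ge1$, we have $M_T(x)=1$. With the natural identifications of the underlying spaces, Proposition~\ref{pr:split} gives
\[
S\Prec a\oplus S,\qquad Z\Prec S^*\oplus a\oplus S\qquad(a\in\D),
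\]
in both cases with constant $1+2/(1-|a|)$. Compare the weighted shifts in \cite[Section 6]{BST}.
\end{example}

\begin{remark}
The proof gives slightly more than Theorem~\ref{th:max}. Since
\[
T-T(a)=P(T-aI)+(I-P)TP,
\]
every contraction which is not a singular unitary is dominated by a different contraction obtained from it by a perturbation of rank at most two. Also, in Proposition~\ref{pr:split} we have $x=2(T-T(0))x-2(T-T(1/2))x$. Together with Lemma~\ref{le:difference}, this shows that the Poisson bounded vectors for $T$ form exactly the linear span of the ranges of the operators $T-T'$ with $T\Prec T'$.
\end{remark}

\end{document}
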